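# A short proof of universality for graphs of bounded degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Böttcher and Liebenau proved that some graph with $O(n^{2-1/D}(\log n)^{2/D}(\log\log n)^5)$ edges contains every $D$-degenerate graph on $n$ vertices. We give a short, self-contained proof, which also removes the factor $(\log\log n)^5$. The host is an explicit variant of a de Bruijn graph. The embedding is found in one round of coin tossing, and its analysis needs only geometric series and Markov's inequality.

## 1. Introduction

A graph is *$D$-degenerate* if its vertices can be ordered so that each has at most $D$ earlier neighbours. Alon asked how few edges a graph can have if it contains every $n$-vertex $D$-degenerate graph as a subgraph. Allen, Böttcher and Liebenau [1] showed that $\Omega_D(n^{2-1/D})$ edges are necessary. Their main theorem is the following upper bound.

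**Theorem 1** ([1]). *For every $D\ge1$ and all sufficiently large $n$, there is a graph with at most*
$$80000\,n^{2-1/D}(\log n)^{2/D}(\log\log n)^5$$
*edges that contains every $n$-vertex $D$-degenerate graph.*

### Previous work

The proof in [1] uses a random block model whose blocks are divided into sub-blocks. A second moment calculation, Chernoff bounds and a union bound over multisets of neighbourhoods establish an expansion property. A greedy embedding is then analysed by an induction that tracks the occupancy of every sub-block.

The best known bound is due to Chen, Hou and Liu [5], who proved a conjecture of Alon, Dodson, Jackson, McCarty, Nenadov and Southern [3]. Their theorem on hypergraphs of bounded density gives the optimal $O_D(n^{2-1/D})$ edges for $D\ge2$, even with a host on exactly $n$ vertices. Parts of their proof serve only this greater generality. Its core is a hierarchy of weighted separators, constructed for several graphs at once by a potential function argument, followed by a level-by-level embedding that uses a Beck–Fiala-type discrepancy lemma from [3].

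For $D=1$ the optimal order is $n\log n$. This goes back to Chung and Graham [6], and the leading constant was determined in [7].

### What is new

We give a new and simpler proof of Theorem 1, in the following stronger form.

**Theorem 2.** *For all integers $D\ge1$ and $n\ge36$, there is an explicit graph with at most $24D\,4^Dn$ vertices and at most*
$$576D^3\,16^D\,n^{2-1/D}\lceil\log_2 n\rceil^{2/D}$$
*edges that contains every $n$-vertex graph which is a union of $D$ forests.*

Every $D$-degenerate graph is a union of $D$ forests. Indeed, give the edges from each vertex to its earlier neighbours distinct colours from $\{1,\dots,D\}$. No cycle is monochromatic, since the two edges at its last vertex have different colours. As $(\log\log n)^5\to\infty$, Theorem 2 therefore implies Theorem 1, including the constant $80000$.

Our bound is weaker than that of [5] by a polylogarithmic factor; the contribution is the proof. For $D\ge2$ the entire argument is in Section 2. It uses no separators, discrepancy theory, expanders or pseudorandomness properties, and it invokes no result beyond Markov's inequality. Section 3 treats $D=1$ by a standard recursion, so that the paper is self-contained.

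### The idea and its sources

In each forest, give every vertex a binary word. A child takes its parent's word, shifts it to the right, and fills the vacated places with new random bits. The key point is that *the length of the shift depends on the degree of the parent*: it is about $\frac1D\log_2 d$ for degree $d$. This makes the total influence of every random bit at most $2$, whatever the degrees are (Lemma 3). A single moment estimate then shows that few vertices receive the same words (Lemma 4).

Using one coordinate for each piece of a decomposition, and then blowing up, is an idea of Alon and Capalbo [2], developed in [3] and by Nenadov [10]. Those papers use random walks on expanders to embed graphs of bounded degree. Embedding trees by random walks goes back at least to [4, 9]. Sorting vertices by degree, with host density about $(dd'/n)^{1/D}$ between the classes for degrees $d$ and $d'$, comes from [1]. Bounding a high moment one factor at a time is a standard method; see, for example, [8]. The new ingredient is the degree-dependent shift and the resulting Lemma 3.

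## 2. Proof of Theorem 2 for $D\ge2$

Put
$$q=2^D\ge4,\qquad k=\lceil\log_2n\rceil,\qquad B=12Dq^2k^2 .$$
Since $n\ge36$, we have $n\ge k^2$. Let $L\ge0$ be the integer with
$$q^L\le n/k^2<q^{L+1}.$$
In particular, $DL\le k$. Columns of matrices are numbered from $0$.

### 2.1 The host graph

For $0\le a\le L$, a *label of height $a$* is a $0/1$ matrix with $D$ rows and $L-a$ columns. There are $q^{L-a}$ labels of height $a$; the only label of height $L$ is the empty matrix. The total number of labels is less than $2q^L$, and so less than $n$.

For labels $y$ and $z$ of heights $a$ and $b$, write $y\to z$ if there is a row $i$ such that
$$z_{i,\,t+a}=y_{i,\,t}\qquad\text{for all }0\le t<L-a-b. \tag{1}$$
In words, row $i$ of $y$, shifted $a$ places to the right, agrees with row $i$ of $z$ wherever both are defined. The condition holds vacuously if $a+b\ge L$.

The host $\Gamma$ has $B$ vertices for each label. Two distinct vertices, with labels $y$ and $z$ (possibly equal), are adjacent if $y\to z$ or $z\to y$. Thus $\Gamma$ has at most $2q^LB\le24D\,4^Dn$ vertices.

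Given $y$, $b$ and $i$, condition (1) prescribes at least $L-a-b$ entries of $z$. Hence the number of ordered pairs with $y\to z$ is at most
$$\sum_{a,b=0}^L D\,q^{L-a}q^{L-b}\,2^{a+b-L}
\le Dq^{2L}2^{-L}\Big(\sum_{a\ge0}(2/q)^a\Big)^2
\le 4D\,(q^L)^{2-1/D}.$$
It follows that
$$e(\Gamma)\le 4DB^2(n/k^2)^{2-1/D}=576D^3\,16^D\,n^{2-1/D}k^{2/D},$$
as required.

### 2.2 A random labelling

Let $H$ be a union of forests $F_1,\dots,F_D$ on a common set of $n$ vertices. Choose a root in every component of every forest. All degrees below are degrees in $H$.

Let $h(v)$ be the least integer $h\ge0$ such that $q^h\ge2\deg v$ or $h=L$. By minimality, either $h(v)=0$ or $q^{h(v)-1}<2\deg v$. Since $H$ has at most $Dn$ edges,
$$\sum_v q^{h(v)}\le\sum_v(1+2q\deg v)\le5Dqn. \tag{2}$$

A *coin* is a uniformly random bit, and different coins are independent. We give each vertex $v$ a $D\times L$ matrix $X(v)$ of coins. For each $i$, the $i$th rows are filled in by working down from the roots of $F_i$:

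- If $u$ is a root of $F_i$, then row $i$ of $X(u)$ consists of $L$ new coins.
- If $u$ is a child of $v$ in $F_i$, then row $i$ of $X(u)$ consists of $h(v)$ new coins, followed by the first $L-h(v)$ coins in row $i$ of $X(v)$.

The placement of the coins is deterministic; only their values are random. A coin may occur in many matrices, but the $DL$ entries of any one matrix are distinct coins.

Let $\lambda(v)$ be the label of height $h(v)$ given by the values in the first $L-h(v)$ columns of $X(v)$. If $u$ is a child of $v$ in $F_i$, then row $i$ shows that $\lambda(v)\to\lambda(u)$.

It therefore suffices to find an outcome of the coins in which each label is used at most $B$ times. We can then send the vertices $v$ of $H$ to distinct vertices of $\Gamma$ with labels $\lambda(v)$, and every edge of $H$ is sent to an edge of $\Gamma$.

### 2.3 No label is used too often

Give an occurrence of a coin in column $t$ of a matrix the *weight* $q^{-t}$.

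**Lemma 3.** *The occurrences of any one coin, over all the matrices $X(v)$, have total weight at most $2$.*

*Proof.* Consider an occurrence in row $i$ and column $t$ of $X(v)$. It is copied to the children of $v$ in $F_i$ only if $t+h(v)<L$. In that case $h(v)<L$, so $q^{h(v)}\ge2\deg v$. There are at most $\deg v$ immediate copies, all in column $t+h(v)$, and their total weight is at most
$$\deg(v)\,q^{-t-h(v)}\le\tfrac12q^{-t}.$$
The original occurrence of the coin has weight at most $1$, and all others arise from it by repeated copying. The total weight is thus at most $1+\frac12+\frac14+\dots=2$. ∎

**Lemma 4.** *Fix a label $y$, and let $Z$ be the number of vertices $v$ with $\lambda(v)=y$. Then $\mathbb E[Z^k]\le(B/2)^k$.*

*Proof.* Let $a$ be the height of $y$, and let $U=\{v:h(v)=a\}$. For $v\in U$, let $A_v$ be the event that $\lambda(v)=y$, so that $Z=\sum_{v\in U}\mathbf 1_{A_v}$. By (2) and the choice of $L$,
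$$|U|\,q^{-(L-a)}\le 5Dqn/q^L\le5Dq^2k^2. \tag{3}$$

Let $0\le j<k$ and let $v_1,\dots,v_j\in U$, not necessarily distinct. Suppose that $A=A_{v_1}\cap\dots\cap A_{v_j}$ has positive probability. The event $A$ says exactly that each coin in a certain set $T$ takes a prescribed value, where $|T|\le jDL\le k^2$. Conditional on $A$, the coins outside $T$ are still independent and uniform.

For each $v\in U$ there are two cases.

- The first $L-a$ columns of $X(v)$ contain no coin of $T$. Then $\Pr(A_v\mid A)=q^{-(L-a)}$.
- Otherwise, let column $t<L-a$ be the first that contains a coin of $T$. For $A_v$ to hold, the $Dt$ distinct coins in columns $0,\dots,t-1$, none of which lies in $T$, must all agree with $y$. Hence $\Pr(A_v\mid A)\le q^{-t}$. This is the weight of an occurrence of a coin of $T$ in $X(v)$.

In the second case, different vertices give different occurrences. So by Lemma 3, these vertices contribute at most $2|T|$ in total. Together with (3), this gives
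$$\sum_{v\in U}\Pr(A_v\mid A)\le 5Dq^2k^2+2k^2\le B/2 .$$
Multiply by $\Pr(A)$ and sum over all $(v_1,\dots,v_j)\in U^j$ with $\Pr(A)>0$. We obtain $\mathbb E[Z^{j+1}]\le (B/2)\,\mathbb E[Z^j]$. Applying this for $j=0,\dots,k-1$ proves the lemma. ∎

By Lemma 4 and Markov's inequality, any given label is used more than $B$ times with probability at most $\mathbb E[Z^k]/B^k\le2^{-k}\le1/n$. There are fewer than $n$ labels, so with positive probability each is used at most $B$ times. Hence $\Gamma$ contains $H$. This proves Theorem 2 for $D\ge2$. ∎

## 3. The case $D=1$

This case follows from the known bounds for forests [6, 7]. For completeness we include the standard bisection argument, which is not new.

**Lemma 5.** *Let $F$ be a forest whose components have at most $2^j$ vertices each, and let $a,b\ge0$ be integers with $a+b\ge|F|$. One can delete at most $j$ vertices and split the rest into two sets, of sizes at most $a$ and at most $b$, with no edge between them.*

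*Proof.* We use induction on $j$. If $j=0$, then $F$ has no edges and the claim is clear.

For $j\ge1$, put whole components into the first set, one at a time, as long as its size stays at most $a$. If they all fit, we are done. Otherwise let $C$ be the first component that does not fit, and put all later components into the second set. They have fewer than $|F|-a\le b$ vertices in total. The unused capacities of the two sets add up to at least $|C|$.

Root $C$ and delete a deepest vertex whose subtree has more than $|C|/2$ vertices. Each remaining component of $C$ has at most $|C|/2\le2^{j-1}$ vertices. Apply the induction hypothesis to the union of these components, with the unused capacities in place of $a$ and $b$. ∎

Let $G_0$ be a single vertex. Form $G_j$ from two disjoint copies of $G_{j-1}$ by adding $j$ vertices, each adjacent to all other vertices. By induction and Lemma 5 with $a=b=2^{j-1}$, the graph $G_j$ contains every forest with at most $2^j$ vertices. Induction also gives
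$$|G_j|=3\cdot2^j-j-2,\qquad e(G_j)\le2e(G_{j-1})+3j\,2^j\le3j^2\,2^j .$$
For $j=\lceil\log_2n\rceil$, the graph $G_j$ has at most $6n$ vertices and at most $6n\lceil\log_2n\rceil^2$ edges. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
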